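\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Oc}{\mathcal O}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bc}{\mathcal B}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[A Brill-Noether theorem in rank two]{A Brill-Noether theorem for rank two bundles with canonical determinant on general curves of gonality at most nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:C\to\Pp^1$ be a general cover of genus $g$ and degree $3\le\nu\le 9$. We stratify the stable rank two bundles $E$ on $C$ of determinant $K_C\otimes f^*\Oc(-m)$ by the splitting type of $f_*E$, and we prove that every non-empty stratum has pure expected dimension. This gives the dimension of the corresponding Brill-Noether loci for any number of sections. In particular, the locus of stable bundles with canonical determinant and at least $k$ sections has pure codimension $\sum_{j\le k}\min(j,\nu+1)$ if it is not empty, and it is empty when this number exceeds $3g-3$.
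\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge2$. For $\Lambda\in\Pic(C)$, let $U^s_C(2,\Lambda)$ be the moduli space of stable rank $2$ bundles with determinant $\Lambda$, which has dimension $3g-3$. Let $B^k_\Lambda\subseteq U^s_C(2,\Lambda)$ be the \emph{Brill-Noether locus} defined by $h^0(E)\ge k$. By a \emph{general $\nu$-gonal curve} we mean a general point $f:C\to\Pp^1$ of the Hurwitz space of covers of degree $\nu$. We put $A=f^*\Oc(1)$.

For line bundles on such a curve the theory is complete. Pflueger \cite{P} and Jensen--Ranganathan \cite{JR} found the dimension of $W^r_d(C)$. H.~Larson \cite{La} and Cook-Powell--Jensen \cite{CJ} explained its components through the splitting type of $f_*L$: the loci on which this type is constant have the expected dimension. Their finer geometry is the subject of \cite{LLV}.

In rank two, Choi, Flamini and Kim described components of the Brill-Noether loci of a general $\nu$-gonal curve for two sections \cite{CFK1,CFK2} and for three sections \cite{CFK3}, and they found superabundant components coming from $A$. For an arbitrary number of sections the most studied determinant is $K_C$. Bertram--Feinberg \cite{BF} and Mukai \cite{Mu} showed that $B^k_{K_C}$ has codimension at most $k(k+1)/2$ at each of its points. The main theorem of Teixidor i Bigas' paper \cite{T} gives equality on a curve with general moduli. These loci have recently been applied to the Kodaira dimension of $\mathcal M_g$ \cite{F}. For arbitrary curves there is Bajravani's Martens-type bound $\dim B^k_{K_C}\le 3g-2k-2$ \cite{Baj}.

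The purpose of this paper is to prove the rank two analogue of the dimension theorem for splitting loci, for the determinants $K_C-mA$ and for $\nu\le 9$. For such a determinant, $V=f_*E$ has a symplectic form with values in $\Oc(-m-2)$. Set
$$u(V):=h^1\big(\Pp^1,\Sym^2V\otimes\Oc(m+2)\big).$$

\begin{theorem}\label{thm:main}
Let $C$ be a general $\nu$-gonal curve of genus $g$, with $3\le\nu\le9$, and let $m\in\Z$. For every vector bundle $V$ on $\Pp^1$, the locus
$$U_V:=\{E\in U^s_C(2,K_C-mA)\;|\;f_*E\simeq V\}$$
is either empty or of pure dimension $3g-3-u(V)$. In particular it is empty if $u(V)>3g-3$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $C$ be as above and let $k\ge1$.
\begin{enumerate}
\item[(i)] Every irreducible component of $B^k_{K_C}$ has dimension
$$3g-3-\sum_{j=1}^k\min(j,\nu+1),$$
and $B^k_{K_C}=\emptyset$ if this number is negative. Hence every stable rank $2$ bundle $E$ with canonical determinant satisfies
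$$h^0(E)\le\frac{3(g-1)}{\nu+1}+\frac\nu2 .$$
\item[(ii)] For $m\ge0$, every irreducible component of $B^k_{K_C-mA}$ has dimension
$$3g-3-(2\nu-r+1)\Big(k-r+\frac{rm}2\Big)-\frac{r(r+1)}2$$
for some $1\le r\le\min(k,\nu)$.
\end{enumerate}
\end{corollary}

There is no restriction on $g$ or $k$. Note that the codimension in (i) is the one predicted by Bertram--Feinberg and Mukai for $k\le\nu+1$, and is linear in $k$ from then on. We expect Theorem \ref{thm:main} to hold for all $\nu$, but we prove it only for $\nu\le9$ (cf.\ Remark \ref{rem:end}). We do not decide which loci of non-negative expected dimension are non-empty.

A more precise statement, suited to induction on the genus, is Theorem \ref{thm:main2}. Following \cite{P,La}, we split off an elliptic curve whose two marked points differ by $\nu$-torsion. Limits of bundles are torsion-free sheaves, as in Nagaraj--Seshadri \cite{NS}, and vanishing orders are recorded by a symplectic version of the cores of \cite{LLV}. Elliptic degenerations in rank two go back to Teixidor i Bigas (cf.\ \cite{T}, and \cite{F} for components of odd degree), but we use no result of these two papers.

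The difficulty in rank two is that the leading coefficients of sections define a configuration of lines in the fibre at the node. Its cross-ratios must agree on the two sides, and these conditions could be dependent. We deal with this by allowing prescribed coincidences among the lines in the inductive statement. At each step we then specialize the elliptic curve to a cusp of the modular curve, which turns the conditions on cross-ratios into such coincidences.

\section{Preliminaries}

Except in the statements above, the ground field is any algebraically closed field of characteristic zero. The dimension of a family of sheaves is the dimension of the corresponding stack, with scalar automorphisms disregarded. For stable bundles this is the usual dimension in the moduli space. The empty family has dimension $-\infty$.

\subsection{Splitting loci}\label{ss:split}
Let $\det E=K_C-mA$. By duality for $f$, the trace $f_*K_C\to K_{\Pp^1}$ gives $V=f_*E$ a non-degenerate skew form with values in $\Oc(-m-2)$. Such a symplectic bundle is determined by its splitting type
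$$V\simeq\bigoplus_{i=1}^\nu\big(\Oc(a_i)\oplus\Oc(-m-2-a_i)\big),\qquad a_1\ge\dots\ge a_\nu\ge-1-\tfrac m2 .$$
The stack of these bundles is smooth, and the stratum of $V$ has codimension $u(V)$. Its closure consists of the types $(a'_i)$ with $\sum_{i\le j}a'_i\ge\sum_{i\le j}a_i$ for all $j$ (cf.\ \cite{Ra}). Therefore the inverse image of the stratum in $U^s_C(2,K_C-mA)$, and that of its closure, have codimension at most $u(V)$ at every point.

We will also use \emph{semistable reduction} (\cite{Lan}, \cite[Theorem 1.21]{Si}). Given a polarized projective family over a discrete valuation ring, a semistable sheaf on the generic fibre extends, after a finite base change, to a flat family of semistable sheaves.

\subsection{Pointed covers and profiles}\label{ss:prof}
A \emph{pointed cover} $(C,P)$ is a cover $f:C\to\Pp^1$ with $f^*(\infty)=\nu P$, where $C$ is smooth and connected of any genus. Let $E$ be a rank $2$ bundle on $C$ with $\det E=K_C(-cP)$, and put
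$$I_c:=\{\,j\;|\;0\le j\le\nu,\ j\not\equiv c\bmod 2\,\}.$$
Thus $|I_c|\ge2$ for $\nu\ge3$, and
\begin{equation}\label{eq:five}
|I_c|\le5\quad\text{for }\nu\le9 .
\end{equation}
We write $i\sim j$ if $i\equiv\pm j\bmod 2\nu$. A \emph{configuration} is a collection $x=(x_j)_{j\in I_c}$ of lines in the fibre $E|_P$. We put $x_i=x_j$ for $i\sim j$. A configuration determines a chain $\cdots\supset E_i\supset E_{i+1}\supset\cdots$ as follows: $E_{c+2n}=E(-nP)$, and for $i\not\equiv c\bmod2$ the sheaf $E_i$ consists of the sections of $E_{i-1}$ with value in $x_i$ at $P$. One has
$$\chi(E_i)=-i,\qquad E_{i+2\nu}\simeq E_i\otimes A^{-1},\qquad E_{-i}\simeq K_C\otimes E_i^* .$$

A \emph{profile} is a function $h:\Z\to\Z$, vanishing for $i\gg0$, such that
$$h(i)-h(i+1)\in\{0,1\},\qquad h(-i)=h(i)+i,$$
and such that $S=\{i\,|\,h(i)>h(i+1)\}$ is stable under $i\mapsto i-2\nu$. The function $h_{E,x}(i)=h^0(E_i)$ is a profile, by Serre duality and multiplication by $f$. For two profiles $h$ and $h^\circ$ we will often use the \emph{duality}
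\begin{equation}\label{eq:dual}
h(i)\le h^\circ(j)+n\iff h(-i)\le h^\circ(-j)+n+i-j .
\end{equation}

The \emph{tops} of $h$ are the largest elements of $S$ in the $2\nu$ residue classes modulo $2\nu$. They are permuted by the involution $t\mapsto t^*=-1-2\nu-t$. The \emph{length} of $h$ is
$$\ell(h):=\sum\Big\lfloor\frac{|t-t'|}{2\nu}\Big\rfloor .$$
Here the sum is over unordered pairs of distinct tops, with $\{t,t'\}$ and $\{t^*,t'^*\}$ counted as one pair.

For $0\le j\le\nu$, define
$$\delta_jh(i)=\begin{cases}\max\{h(i+1),\,h(i-1)-1\}&\text{if }i\sim j,\\ h(i)&\text{otherwise.}\end{cases}$$
If $h^\circ$ is a profile, $i\sim j$ and $h(i\pm1)\le h^\circ(i\pm1)$, then clearly $\delta_jh(i)\le h^\circ(i)$.

\begin{lemma}\label{lem:prof}
\begin{enumerate}
\item[(a)] $\delta_jh$ is a profile, and $\ell(\delta_jh)\ge\ell(h)-1$.
\item[(b)] If $c=m\nu$, then $u(f_*E)\le\ell(h_{E,x})$ for every configuration $x$.
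\item[(c)] Given $E$ and $j\in I_c$, one can choose $x_j$ so that
$$h^0(E_i)=\min\{h^0(E_{i-1}),\,h^0(E_{i+1})+1\}\quad\text{for all }i\sim j.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $t$ and $t'$ be the tops congruent to $j$ and $j-1$. If $t\le t'+1$, then $\delta_jh=h$. Otherwise $\delta_jh$ is the profile obtained by replacing $t,t'$ with $t-1,t'+1$, and $t^*,t'^*$ accordingly. The term of $\{t,t'\}$ drops by one. No other difference of tops crosses a multiple of $2\nu$.

(b) Computing $h^0(E\otimes A^n)$ for all $n$ gives $f_*E\simeq\bigoplus_t\Oc(a(t))$, where $a(t)=\lfloor (t-c)/2\nu\rfloor$. Moreover $a(t)+a(t^*)=-m-2$. So $u(f_*E)$ is the sum of the numbers $\max\{|a(t)-a(t')|-1,0\}$ over the same pairs as in $\ell$, and the inequality holds term by term.

(c) For $i\equiv j\bmod2\nu$, the images of $H^0(E_{i-1})$ in $E|_P$ are nested. Hence at most one line occurs among them, and we take it as $x_j$; if none occurs, $x_j$ is arbitrary. The case $i\equiv-j$ follows by duality.
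\end{proof}

\subsection{Bundles on a Tate curve}\label{ss:tate}
Let $k_0$ be the ground field and let $\mathbb K$ be the algebraic closure of $k_0(\!(q)\!)$, with $\val q=1$. For $x\in\Pp^1(\mathbb K)^I$, let $v(x)$ be the largest number of distinct points of $\Pp^1(k_0)$ occurring in the reduction of a $PGL_2(\mathbb K)$-translate of $x$.

Let $Z$ be the Tate curve over $\mathbb K$ with period $q^{2\nu}$. Let $\zeta\in\Pic^0(Z)\simeq Z$ be the class of $q$, which has order $2\nu$. Choose $p,P\in Z$ with $\Oc_Z(p-P)=\zeta^2$. The series for Tate's coordinate $X$ \cite[V.3]{Sil} gives $X(1)=\infty$ and $\val X(q^j)=j$ for $0<j\le\nu$. Thus $y=X/(1+X)$ is an even function of degree two on $\Pic^0(Z)$, and the numbers $y_i:=y(\zeta^i)$ satisfy
\begin{equation}\label{eq:val}
y_i=y_j\iff i\sim j,\qquad\qquad \val y_j=j\quad(0\le j\le\nu).
\end{equation}

\begin{lemma}\label{lem:three}
If $x_j=\varphi(y_j)$ for all $j\in I\subseteq\{0,\dots,\nu\}$, where $\varphi$ is a M\"obius transformation or a constant, then $v(x)\le3$.
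\end{lemma}

\begin{proof}
For $i<j<k<l$, the cross-ratio $\frac{(y_i-y_j)(y_k-y_l)}{(y_i-y_k)(y_j-y_l)}$ has valuation $k-j>0$. Four points with distinct reductions have a unit as cross-ratio.
\end{proof}

Let $G$ be a semistable rank $2$ bundle on $Z$ with $\det G=\Oc_Z(-cP+np)$ for some $n$, and let $x$ be a configuration in $G|_P$, indexed by $I_c$. Define $G_i$ as in Sect.\ \ref{ss:prof}, with $G_c=G$. For $e\equiv\deg G_i\bmod2$, let $G_{i,e}$ be the twist of $G_i$ by a multiple of $p$ which has degree $e$. Then $\det G_{i,e}=\zeta^{2i}(ep)$. We identify the projectivized fibres at $p$ of all these bundles. We use Atiyah's classification \cite{At} freely.

\begin{lemma}\label{lem:odd}
Assume that $\deg G$ is odd. For $i\equiv c\bmod2$, the space $H^0(G_{i,1})$ is spanned by a nowhere vanishing section. Let $z_i\subset G|_p$ and $w_{i+1}\subset G|_P$ be the lines that it spans. Then $z_i=\varphi(y_i)$ and $w_{i+1}=\psi(y_{i+1})$, for M\"obius transformations $\varphi,\psi$ independent of $i$.
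\end{lemma}

\begin{proof}
The bundle $N=G_{c,1}$ is stable of degree one, so each $L\in\Pic^0(Z)$ is a subbundle of $N$ in a unique way. Let $o\in Z$. The sections of $N$ with value in a given line of $N|_o$ form a semistable bundle of determinant $(\det N)(-o)$. Hence $L\mapsto L|_o\in\Pp(N|_o)$ is the quotient of $\Pic^0(Z)$ by the involution $L\mapsto(\det N)(-o)\otimes L^{-1}$. The section of $G_{i,1}$ corresponds to $L=\zeta^{c-i}$. Since $(\det N)(-p)=\zeta^{2c}$ and $(\det N)(-P)=\zeta^{2c+2}$, the statement follows.
\end{proof}

Assume now that $\deg G$ is even. Then $G_{i,0}=G_*\otimes\zeta^i$ for $i\equiv c\bmod2$, where $G_*$ has trivial determinant. So $G_*$ is either $L\oplus L^{-1}$, or the non-split extension of $L$ by itself with $L^2=\Oc_Z$.

For $\xi\in\Pic^0(Z)$, consider the two-dimensional space $H^0(G_*\otimes\xi\zeta^{-1}(p))$. Evaluation at $p$ is bijective unless $G_*\otimes\xi\zeta^{-1}$ has a section, and evaluation at $P$ is bijective unless $G_*\otimes\xi\zeta$ has a section. When both are bijective, they give an isomorphism
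$$T(\xi):\Pp(G|_p)\to\Pp(G|_P).$$
If this is so for $\xi=\zeta^i$ with $i\not\equiv c\bmod2$, then $H^0(G_{i,1})$ is spanned by one section, whose value at $p$ spans the line $T(\zeta^i)^{-1}x_i$.

\begin{lemma}\label{lem:even}
There is an identification of $\Pp(G|_P)$ with $\Pp(G|_p)$, preserving the fibres of the line subbundles of degree zero of $G_*$, for which the following holds. If $G_*=L\oplus L$, then $T(\xi)$ is the identity. Otherwise $T(\xi)$ is induced by $y(\xi)-M$, where $M$ is a non-scalar endomorphism of $G|_p$. It has eigenvalue $y(L\zeta)$ on the fibre of $L$, and eigenvalue $y(L^{-1}\zeta)$ on the fibre of $L^{-1}$.
\end{lemma}

For the finitely many $L$ for which an eigenvalue is infinite, one first replaces $y$ by another coordinate on $\Pp^1$.

\begin{proof}
For a line bundle $L$ in place of $G_*$, the ratio of the evaluations at $P$ and $p$ has a simple zero at $\xi=(L\zeta)^{-1}$ and a simple pole at $\xi=L^{-1}\zeta$. In the split case $T(\xi)$ is diagonal. Comparing divisors, the ratio of its two entries is a constant multiple of $(y(\xi)-y(L\zeta))/(y(\xi)-y(L^{-1}\zeta))$.

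In the non-split case $G_*$ is a non-trivial first order deformation of $L$. So $T(\xi)$ is unipotent, and its off-diagonal entry is the logarithmic derivative, with respect to $L$, of the above ratio of evaluations. This is a function of $\xi$ whose only poles are simple ones at $(L\zeta)^{\pm1}$. It therefore equals $a+b/(y(\xi)-y(L\zeta))$ with $b\ne0$, and $a$ can be absorbed in the identification.
\end{proof}

\section{The main result}

Let $(C,P)$ be a pointed cover, $h$ a profile, and $\pi$ a partition of $I_c$ into $|\pi|$ classes. Denote by $\Bc_C(c,h,\pi)$ the stack of pairs $(E,x)$ such that $E$ is semistable with determinant $K_C(-cP)$, the configuration $x$ is constant on each class of $\pi$, and $h_{E,x}\ge h$.

\begin{theorem}\label{thm:main2}
Let $3\le\nu\le9$. For every $g\ge0$ there is a pointed cover $(C,P)$ of genus $g$, over some algebraically closed field of characteristic zero, such that for all $c$, $h$ and $\pi$
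\begin{equation}\label{eq:main}
\dim\Bc_C(c,h,\pi)\le3g-3+|\pi|-\ell(h).
\end{equation}
\end{theorem}

\begin{proof}
If $g=0$ and the stack is not empty, then $c$ is even and $E_0=\Oc(-1)^{2}$. Hence $h(0)=0$, so $\ell(h)=0$, and the dimension is $|\pi|-3$.

For $g\ge1$, let $(D,p)$ be a pointed cover of genus $g-1$ over $k_0$ which satisfies \eqref{eq:main}. In Sect.\ \ref{ss:deg} we construct $C$ and reduce \eqref{eq:main} to a bound for limit sheaves on $D\cup Z$. This bound is proved in Sect.\ \ref{ss:odd} and \ref{ss:even}.
\end{proof}

\subsection{The degeneration}\label{ss:deg}
Let $(Z,p,P)$ be as in Sect.\ \ref{ss:tate}, and glue $D_{\mathbb K}$ and $Z$ at $p$. Together with the function on $Z$ with divisor $\nu(p-P)$, the cover $D\to\Pp^1$ gives an admissible cover, totally ramified at $p$ and $P$. By \cite[\S4]{HM} it has a smoothing over $\mathbb K[\![t]\!]$, with regular total space, which stays totally ramified along a section $P$. Let $(C,P)$ be its geometric generic fibre.

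Fix $c,h,\pi$ and put $d=|\pi|$. Twisting by $\Oc(P)$, we may assume that $\chi(E)=-c$ is $1$ or $2$. We polarize the family so that $D$ and $Z$ have weights $\frac13$ and $\frac23$.

Take a component of $\Bc_C(c,h,\pi)$ and, after a finite base change, its closure in the relative stack of semistable sheaves with a configuration at $P$. By semistable reduction the special fibre of this closure is not empty, so it has the dimension of the component. We call its points $(F,x)$ \emph{limit pairs}. It suffices to prove that they form a family of dimension at most $3g-3+d-\ell(h)$.

\begin{lemma}[cf.\ \cite{NS}]\label{lem:limit}
Let $(F,x)$ be a limit pair. There are semistable bundles $E'$ on $D$ and $G$ on $Z$, and a plane $\Gamma\subset E'|_p\oplus G|_p$, such that
$$F=\{(s,\sigma)\in E'\oplus G\;|\;(s(p),\sigma(p))\in\Gamma\}.$$
Moreover, either $\Gamma$ is the graph of an isomorphism, or $\deg G$ is odd and $\Gamma$ is the graph of a map of rank one, in one of the two directions.
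\end{lemma}

\begin{proof}
For $Y=D$ or $Z$, let $F^Y$ be the largest subsheaf of $F$ supported on $Y$, and let $F_Y$ be $F|_Y$ modulo torsion. Then $F_Y(-p)\subseteq F^Y\subseteq F_Y$. The colength $r$ of the second inclusion is the rank of the free part of $F$ at the node.

Let $\lambda\notin\Z$ be the product of $\chi(F)$ and the weight of $Y$. By semistability $\chi(F^Y)<\lambda<\chi(F_Y)$, so $r\ge1$. Also, line subbundles of $F^Y$ have $\chi\le\lambda/2$, and quotient line bundles of $F_Y$ have $\chi\ge\lambda/2$. Hence $F^Y$ is semistable if $\chi(F^Y)=\lfloor\lambda\rfloor$, and $F_Y$ is semistable if $\chi(F_Y)=\lceil\lambda\rceil$.

If $r=2$, one of these equalities holds and $F^Y=F_Y(-p)$. We then take $(E',G)=(F_D,F_Z)$. If $r=1$, both equalities hold. We then take for $(E',G)$ whichever of $(F^D(p),F_Z)$ and $(F_D,F^Z(p))$ has second member of odd degree.
\end{proof}

Away from the node, $\det F$ agrees with the dualizing sheaf twisted by $-cP$. So $G$ is as in Sect.\ \ref{ss:tate}, and $\det E'=K_D(-c'p)$ with $c'=c+\deg G-2$.

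Modify $F$ at $P$ according to $x$, and twist by a power of the line bundle $\Oc(Z)$ of the total space. This gives sheaves $F_{i,e}$, glued by $\Gamma$ from $E'_{i+e-2}$ and $G_{i,e}$. Each of them is a limit of $E_i$, whence
\begin{equation}\label{eq:semi}
h(i)\le h^0(F_{i,e}).
\end{equation}
In each case below we will choose a configuration $x'$ in $E'|_p$, indexed by $I_{c'}$, and write $h^\circ=h_{E',x'}$.

\begin{lemma}\label{lem:ineq}
\begin{enumerate}
\item[(a)] If $i\equiv c'\bmod2$, then $h(i)\le h^\circ(i)+h^0(G_{i,0})$.
\item[(b)] Let $i\not\equiv c'\bmod2$ and let $\Gamma$ be an isomorphism. Assume that $H^0(G_{i,1})$ is spanned by one section, whose value at $p$ spans the line corresponding to $x'_i$. Then $h(i)\le h^\circ(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Gamma$ is a graph over $E'|_p$, there is an exact sequence $0\to G_{i,0}\to F_{i,2}\to E'_i\to0$. If $\Gamma$ is a graph over $G|_p$, there is an exact sequence $0\to E'_i\to F_{i,0}\to G_{i,0}\to0$. Either sequence, together with \eqref{eq:semi}, gives (a). In (b), the space $H^0(F_{i,1})$ injects into $H^0(E'_i)$.
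\end{proof}

The next lemma is the place where $Z$ is specialized to the cusp. Suppose that $\Gamma$ is an isomorphism. Then a limit pair consists of $E'$ and of a triple $(G,\Gamma,x)$. Up to isomorphism and scalars, these triples are parametrized by a variety which depends only on $\Pp(E'|_p)$, and on which $PGL(E'|_p)$ acts.

\begin{lemma}\label{lem:cusp}
Let $\mathcal T$ be an invariant, locally closed set of such triples. Suppose given an equivariant morphism $x':\mathcal T\to\Pp(E'|_p)^{I_{c'}}$ and a profile $h'$, such that $h^\circ\ge h'$ for all limit pairs with triple in $\mathcal T$. Let $\phi(x')$ be the dimension of the fibre of $\mathcal T$ over $x'$. Assume that, on the image of $\mathcal T$,
\begin{equation}\label{eq:budget}
v(x')+\phi(x')+\ell(h)-\ell(h')\le d+3 .
\end{equation}
Then the limit pairs with triple in $\mathcal T$ form a family of dimension at most $3g-3+d-\ell(h)$.
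\end{lemma}

\begin{proof}
We may restrict to the part of the image where $\phi$ has a given value. Then $v\le b:=d+3-\phi-\ell(h)+\ell(h')$ there. The pairs $(E',x')$ which occur form a constructible family over $\mathbb K$. Let $\mathcal Y$ be an irreducible locally closed piece of it. It is defined over a finite extension of $k_0(\!(q)\!)$.

Since $D$ is defined over $k_0$, we can take the closure of $\mathcal Y$ over the valuation ring, inside the constant stack of semistable bundles on $D$ with a configuration. By semistable reduction, its special fibre is non-empty, of dimension $\dim\mathcal Y$. Each $k_0$-point of that fibre is the specialization of a $\mathbb K$-point of $\mathcal Y$. So its profile is at least $h'$, and its configuration has at most $b$ distinct lines. The special fibre thus lies in a finite union of stacks $\Bc_D(c',h',\pi')$ with $|\pi'|\le b$. By induction $\dim\mathcal Y\le3g-6+b-\ell(h')$. Adding $\phi$ gives the statement.
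\end{proof}

\subsection{Limits of odd degree on $Z$}\label{ss:odd}

\begin{proposition}
The limit pairs with $\deg G$ odd form a family of dimension at most $3g-3+d-\ell(h)$.
\end{proposition}

\begin{proof}
The bundle $G$ is determined by its determinant, and $c'\not\equiv c\bmod 2$. With the notation of Lemma \ref{lem:odd}, we may fix the set $J=\{j\in I_c\,|\,x_j=w_j\}$. The lines $w_j$, $j\in I_c$, are distinct. So the elements of $J$ lie in distinct classes of $\pi$, and $x$ depends on $d-|J|$ parameters.

For $i\not\equiv c\bmod2$ we have $G_{i,0}\subset G_{i-1,1}$, so $G_{i,0}$ has a section only if $x_i=w_i$. Let $h'$ be obtained from $h$ by applying $\delta_j$ for all $j\in J$. Then $\ell(h')\ge\ell(h)-|J|$. By Lemma \ref{lem:ineq}(a), we will have $h^\circ\ge h'$ as soon as
\begin{equation}\label{eq:odd}
h(i)\le h^\circ(i)\quad\text{for all }i\equiv c\bmod2 .
\end{equation}

Assume first that $\Gamma$ is an isomorphism, and let $x'_i$ correspond to $z_i$. Then \eqref{eq:odd} holds by Lemma \ref{lem:ineq}(b). Put $n=\min\{3,|I_{c'}|\}$. Lemmas \ref{lem:three} and \ref{lem:odd} give $v(x')\le n$. Since the $z_j$ are distinct, $\phi(x')\le(3-n)+(d-|J|)$. So \eqref{eq:budget} holds.

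Assume now that $\Gamma$ has rank one. Up to scalars it is determined by its kernel and image, which are two lines $\epsilon'\subset E'|_p$ and $\epsilon\subset G|_p$. If $z_i\ne\epsilon$, put $x'_i=\epsilon'$. Then $H^0(F_{i,1})$ injects into $H^0(E'_i)$, and \eqref{eq:odd} holds for this $i$.

There is at most one $j\in I_{c'}$ with $z_j=\epsilon$. According to the direction of $\Gamma$, the sheaves $F_{i,1}$ give one of the inequalities
$$h(i)\le h^0(E'_{i-1}),\qquad h(i)\le h^0(E'_{i+1})+1$$
for all $i\sim j$. By \eqref{eq:dual} the other one holds as well. Choosing $x'_j$ as in Lemma \ref{lem:prof}(c), we obtain \eqref{eq:odd}.

If there is no such $j$, then $x'$ consists of the single line $\epsilon'$, and $\epsilon$ contributes one parameter. If there is one, then $x'$ consists of $\epsilon'$ and one more line, and $\epsilon$ is fixed. In both cases, by induction, the dimension is at most $3g-6+2-\ell(h')+d-|J|$, which is less than $3g-3+d-\ell(h)$.
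\end{proof}

\subsection{Limits of even degree on $Z$}\label{ss:even}
Now $I_{c'}=I_c=:I$ and $\Gamma$ is an isomorphism. Using $\Gamma$ and Lemma \ref{lem:even}, we regard $x$ as a configuration in $W:=E'|_p$. If $G_*=L\oplus L$, then $\Gamma$ has no moduli. For any other $G_*$, the choices of $\Gamma$ correspond to the elements $M$ of a non-scalar conjugacy class in $\operatorname{End}(W)$. For $X\in\Pp(W)$, the map
\begin{equation}\label{eq:graph}
\varphi_X:\ y\mapsto(y-M)^{-1}X
\end{equation}
is constant if $X$ is an eigenline of $M$. Otherwise it is a M\"obius transformation, which sends each eigenvalue to its eigenline.

We call $G$ \emph{special} if $h^0(G_{a,0})>0$ for some $a\equiv c\bmod 2$. In that case we may take $0\le a\le\nu$ and $L=\zeta^{-a}$, and $h^0(G_{i,0})>0$ exactly when $i\sim a$.

\begin{proposition}
The limit pairs with $\deg G$ even and $G$ non-special form a family of dimension at most $3g-3+d-\ell(h)$.
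\end{proposition}

\begin{proof}
Put $x'_i=T(\zeta^i)^{-1}x_i$. By Lemma \ref{lem:ineq} we may take $h'=h$, so we have to show that $v+\phi\le d+3$. If $G_*=L\oplus L$, then $x'=x$, so $v\le d$ and $\phi=0$. Let $\mathcal T$ consist of the remaining triples.

Fix $x'$, and represent its lines by vectors. A point of the fibre over $x'$ is a pair $(G_*,M)$ such that $(y_i-M)x'_i$ and $(y_j-M)x'_j$ are proportional whenever $i$ and $j$ lie in the same class of $\pi$. This condition reads
\begin{equation}\label{eq:tie}
(y_iy_j+\det M)\,x'_i\wedge x'_j-y_i\,x'_i\wedge Mx'_j-y_j\,Mx'_i\wedge x'_j=0 .
\end{equation}
For fixed $G_*$, the determinant of $M$ is fixed, and these equations are linear in $M$. The points at infinity of the conjugacy class are the non-zero nilpotent endomorphisms, up to scalars. At the one with kernel $\alpha$, equation \eqref{eq:tie} becomes
\begin{equation}\label{eq:inf}
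(y_i-y_j)\,(x'_i\wedge\alpha)\,(x'_j\wedge\alpha)=0 .
\end{equation}
Let $\phi_0$ be the largest dimension of the part of the fibre with fixed $G_*$. Then $\phi\le\phi_0+1$.

If $\phi_0=2$, then \eqref{eq:inf} holds for all $\alpha$. So all classes are singletons, and $v\le d$.

If $\phi_0=1$, then \eqref{eq:inf} holds for some $\alpha$. So in each class all the $x'_i$, except at most one, are equal to $\alpha$, and $v\le d+1$.

Let $\phi_0=0$. Lemma \ref{lem:three} and \eqref{eq:graph} show that each class contributes at most $3$ to $v$, and $v\le5$ by \eqref{eq:five}. Hence $v+\phi\le d+3$, unless
$$d=2,\qquad v=5,\qquad\phi=1 .$$
In this case the five lines $x'_i$ are distinct, and $\pi$ has a class with three elements and a class $\{j,k\}$. Choose the coordinate on $\Pp(W)$ so that $x'_i=y_i$ on the first class. For any point of the fibre, the map \eqref{eq:graph} of that class is then the identity. So the eigenlines of $M$ have coordinates equal to its eigenvalues $s=y(L\zeta)$ and $s'=y(L\zeta^{-1})$. For general $L$, the condition on $\{j,k\}$ becomes
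$$\Psi(s)=\Psi(s'),\qquad\text{where}\quad\Psi(s)=\frac{(s-y_j)(s-x'_k)}{(s-x'_j)(s-y_k)};$$
a factor involving $\infty$ is to be omitted. As $\phi=1$, this holds for infinitely many $L$. So $\Psi\circ y$ is invariant under translation by $\zeta^2$, and $\Psi$ takes the same value at $\nu\ge3$ distinct points. Since $\deg\Psi\le2$, it is constant, which forces $x'_j=y_j$ and $x'_k=y_k$. Then $v\le3$ by Lemma \ref{lem:three}, a contradiction.
\end{proof}

\begin{proposition}
The limit pairs with $\deg G$ even and $G$ special form a family of dimension at most $3g-3+d-\ell(h)$.
\end{proposition}

\begin{proof}
There are finitely many possibilities for $G_*$, and we fix one. Let $I^0=I\cap\{a-1,a+1\}$. For $j\in I\setminus I^0$ put $x'_j=T(\zeta^j)^{-1}x_j$. By Lemma \ref{lem:ineq},
\begin{equation}\label{eq:away}
h(i)\le h^\circ(i)\quad\text{unless }i\sim a-1,\ i\sim a\text{ or }i\sim a+1 .
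\end{equation}

\smallskip
\noindent\emph{Case 1: $G_*=L\oplus L$.} Then $a\in\{0,\nu\}$ and $I^0$ has a single element $j$. Put $x'_j=x_j$, so that $x'=x$, $v\le d$ and $\phi=0$.

Let $i\sim a$. The subsheaf $G_{i+1,-1}$ of $G_{i,0}=\Oc_Z^2$ has one section up to scalars, which is constant with value in $x_j$. So $F_{i+1,-1}$ and \eqref{eq:dual} give
$$h(i+1)\le h^\circ(i-1),\qquad h(i-1)\le h^\circ(i+1)+2 .$$
The values of $\delta_j\delta_ah$ at $i-1$ and $i+1$ are
$$\max\{h(i+1),\,h(i-2)-1\}\quad\text{and}\quad\max\{h(i+2),\,h(i-1)-2\}.$$
By the last two inequalities and \eqref{eq:away}, they are at most $h^\circ(i-1)$ and $h^\circ(i+1)$ respectively. Hence $h'=\delta_a\delta_j\delta_ah$ satisfies $h'\le h^\circ$ and $\ell(h')\ge\ell(h)-3$, and \eqref{eq:budget} holds.

\smallskip
\noindent\emph{Case 2: $G_*\ne L\oplus L$.} If $0<a<\nu$, then $G_*$ is split and $I^0=\{a-1,a+1\}$. If $a\in\{0,\nu\}$, then $G_*$ is not split and $|I^0|=1$. In both cases the eigenvalues of $M$ are the $y_j$ with $j\in I^0$. For $j\in I^0$, let $x'_j$ be the eigenline of $y_j$.

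For $i\sim a$, the bundle $G_{i,0}$ has one section up to scalars. It vanishes nowhere, and by Lemma \ref{lem:even} its value at $p$ spans $x'_{i-1}$. So $F_{i,0}$ and \eqref{eq:dual} give
\begin{equation}\label{eq:special}
h(i)\le h^\circ(i-1),\qquad h(i)\le h^\circ(i+1)+1\qquad(i\sim a).
\end{equation}

Let $j\in I^0$, and choose $i\sim a$ with $i-1\sim j$. Call $j$ \emph{critical} if $h^0(G_{i-1,1})>1$. In the split case this happens exactly when $x_j$ is the eigenline different from $x'_j$. In the non-split case it happens exactly when $x_j$ is the unique eigenline. Thus, if there are $\tau$ critical indices, at least $\tau$ classes of $\pi$ have an eigenline as their value.

If $j$ is not critical, the section of $G_{i-1,1}$ is that of its subsheaf $G_{i,0}$. Then Lemma \ref{lem:ineq}(b) and \eqref{eq:dual} give $h(n)\le h^\circ(n)$ for all $n\sim j$. If $j$ is critical, then \eqref{eq:away} and \eqref{eq:special} give $\delta_jh(n)\le h^\circ(n)$ for all $n\sim j$. Let $h'$ be obtained from $h$ by applying first $\delta_j$ for the critical $j$, and then $\delta_a$. It follows that
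$$h'\le h^\circ,\qquad\ell(h)-\ell(h')\le1+\tau .$$

We divide the triples into finitely many sets $\mathcal T$, according to which classes have which eigenline as their value. Among the other classes, let $d_1$ be the number of those not contained in $I^0$, and $d_2$ the number of those contained in $I^0$. Then $d_1+d_2+\tau\le d$. So \eqref{eq:budget} will follow from
\begin{equation}\label{eq:last}
v+\phi\le d_1+d_2+2 .
\end{equation}

The classes whose value is an eigenline add no line to the $x'_j$, $j\in I^0$. For each of the $d_1$ classes, with value $X$, we have $x'_i=\varphi_X(y_i)$ for all $i$ in the union of this class and $I^0$. Moreover $x'$ and $M$ determine $x$ up to $d_2$ parameters.

In the split case $x'$ determines $M$, so $\phi\le d_2$, and we need $v\le d_1+2$. This is clear for $d_1=0$. It follows from Lemma \ref{lem:three} for $d_1=1$, and from \eqref{eq:five} for $d_1\ge3$. If $d_1=2$ and $v=5$, one of the two classes contains two of the three elements of $I\setminus I^0$. Together with $I^0$, these contradict Lemma \ref{lem:three}.

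In the non-split case write $I^0=\{j\}$, and take a coordinate on $\Pp(W)$ with $x'_j=\infty$. Then
$$\varphi_X(y)=X+\frac{b}{y-y_j},$$
where $b\neq0$ is the remaining parameter of $M$. If each of the $d_1$ classes has only one element different from $j$, then $v\le d_1+1$ and $\phi\le d_2+1$, which gives \eqref{eq:last}. Otherwise $x'$ determines $b$, so $\phi\le d_2$.

As before, it remains to exclude $d_1=2$, $v=5$. By Lemma \ref{lem:three}, each of the two classes then contains exactly two elements of $I\setminus\{j\}$, say $i_1<i_2$ and $i_3<i_4$. The ratio $(x'_{i_1}-x'_{i_2})/(x'_{i_3}-x'_{i_4})$ is invariant under affine changes of coordinate, so $v=5$ forces it to be a unit. On the other hand
$$x'_{i_1}-x'_{i_2}=\frac{b\,(y_{i_2}-y_{i_1})}{(y_{i_1}-y_j)(y_{i_2}-y_j)},$$
and $j$ is the smallest or the largest element of $I$. By \eqref{eq:val}, the ratio has valuation $i_1-i_3$ in the first case and $i_4-i_2$ in the second. Neither is zero. This proves \eqref{eq:last}.
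\end{proof}

The proof of Theorem \ref{thm:main2} is now complete.

\subsection{The general $\nu$-gonal curve}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For an integer $n$, consider the closed locus of semistable bundles $E$ with determinant $K_C-mA$ and $u(f_*E)\ge n$. On the pointed cover of Theorem \ref{thm:main2}, take $c=m\nu$ and let $\pi$ have a single class. By Lemma \ref{lem:prof}(b), each such $E$, with any line in $E|_P$, belongs to some $\Bc_C(c,h,\pi)$ with $\ell(h)\ge n$. Only finitely many profiles occur, by boundedness. Since the line contributes one parameter, the locus has dimension at most $3g-3-n$.

The space of all degree $\nu$ covers of $\Pp^1$ by smooth connected curves of genus $g$ is irreducible. By semistable reduction, the dimension of our locus is upper semicontinuous on it. So the same bound holds for the general complex cover. Up to twisting by $A$, only finitely many pairs $(m,n)$ are relevant. With $n=u(V)$ we get $\dim U_V\le3g-3-u(V)$. The opposite inequality holds on each component by Sect.\ \ref{ss:split}.
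\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $m\ge0$ and $1\le r\le\min(k,\nu)$. Let $V_r$ be the type in which $a_1,\dots,a_r\ge0$ differ by at most one and satisfy $\sum_{i\le r}(a_i+1)=k$, while $a_i=\lceil-1-m/2\rceil$ for $i>r$. Then
\begin{align*}
u(V_r)&=\sum_{i\le j\le r}(a_i+a_j+m+1)+(\nu-r)\sum_{i\le r}(2a_i+m)\\
&=(2\nu-r+1)\Big(k-r+\frac{rm}2\Big)+\frac{r(r+1)}2 .
\end{align*}
A type with $h^0\ge k$ and $r'$ non-negative summands lies in the closure of the stratum of $V_r$, for $r=\min(r',k)$. So $B^k_{K_C-mA}$ is the union of the inverse images of these closures. By Sect.\ \ref{ss:split} and Theorem \ref{thm:main}, each inverse image is empty or of pure dimension $3g-3-u(V_r)$. This proves (ii).

For $m=0$, all these closures are contained in the one with $r=\min(k,\nu)$, for which $u(V_r)=\sum_{j\le k}\min(j,\nu+1)$. This number is at least $(\nu+1)k-\nu(\nu+1)/2$, and (i) follows.
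\end{proof}

\begin{remark}\label{rem:end}
The hypothesis $\nu\le9$ enters only through \eqref{eq:five}, in the estimates of $v(x')$ in Sect.\ \ref{ss:even}. Sect.\ \ref{ss:deg} and \ref{ss:odd}, and all the inequalities between profiles, hold for every $\nu\ge3$. With six or more lines, the limit at the cusp may satisfy a relation among cross-ratios instead of a coincidence of lines. The induction would then have to include such relations.
\end{remark}

\end{document}
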